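\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\renewcommand{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\pD}{{}^{p}\!D^{\ge0}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{Maximum Size of Low Correlation Sequence Families of Weil Type and Related Constacyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
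\maketitle

\begin{abstract}
Let \(r\) be a positive integer. For a family of sequences of period \(N\) with correlation at most \((r+o(1))\sqrt N\), the bounds of Sidelnikov and Levenshtein allow a size whose exponent is quadratic in \(r\), while the known constructions have an exponent linear in \(r\). We close this gap for families of Weil type, that is, algebraic families whose correlation bound holds because each correlation sum has at most \(r\) Frobenius roots of square-root size. We prove that such a family in \(d\) variables over \(\F_q\), linear or not and in any characteristic, has at most \(d+r\) parameters. It therefore contains at most \((1+o(1))N^{r/d}\) sequences. For binary families we obtain \((1+o(1))N^{r/2}\). The polyphase bound \(N^r\) and the binary bound \(N^{r/2}\) are attained for every \(r\), the latter by Niho-type sequences. As an application, we obtain a Singleton-type bound for constacyclic codes of length \((q^d-1)/(q-1)\).
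\end{abstract}

\noindent{\bf Keywords:} Cross correlation; family size; Sidelnikov bound; Niho exponent; exponential sum; constacyclic code.

\noindent{\bf 2020 Mathematics Subject Classification:} 94A55, 11T23, 94B15, 14F20.

\section{Introduction}\label{sec:intro}

A CDMA system needs many sequences that are easy to distinguish from one another and from their own shifts; see \cite{GG,HK}. The correlation of two complex sequences \(u,u'\) of period \(N\) at shift \(\tau\) is
\[
C_\tau(u,u')=\sum_{t=0}^{N-1}u_{t+\tau}\overline{u'_t}.
\]
For a family of \(M\) cyclically distinct sequences, let \(C_{\max}\) be the largest value of \(|C_\tau(u,u')|\) with \(u\ne u'\) or \(\tau\not\equiv0\pmod N\). A basic problem of sequence design is to find the largest \(M\) for which \(C_{\max}\le(r+o(1))\sqrt N\), where \(r\) is fixed and \(N\to\infty\).

The general upper bounds are due to Welch \cite{Welch}, Sidelnikov \cite{Sid} and Levenshtein \cite{Lev}. For large \(r\), the best of them has the form \(M\le N^{cr^2}\) with a constant \(c>0\). The constructions come from exponential sums and are much smaller. Polynomials of degree \(r+1\) give about \(N^r\) polyphase sequences, and dual BCH codes give about \(N^{r/2}\) binary sequences. Table~\ref{table1} lists some classical families. Their exponents are linear in \(r\), and to our knowledge no construction with a superlinear exponent is known.

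\begin{table}[!ht]
\centering
\caption{Families in \(d\) variables over \(\F_q\) with correlation at most \(rq^{d/2}+1\); sizes are given up to a factor \(1+o(1)\)}
\label{table1}
\small
\begin{tabular}{@{}llccll@{}}
\toprule
Family & Alphabet & \(d\) & \(r\) & Size & Reference\\
\midrule
Polynomials & \(p>r+1\) & \(1\) & any & \(N^r\) & \cite{Sid}\\
Family \(\mathcal A\) & \(4\) & \(1\) & \(1\) & \(N\) & \cite{BHK}\\
Family \(\mathcal S(1)\) & \(4\) & \(1\) & \(2\) & \(N^2\) & \cite{KHCH}\\
Dual BCH & \(2\) & \(1\) & even & \(N^{r/2}\) & \cite{CU,Sid}\\
Small Kasami & \(2\) & \(2\) & \(1\) & \(N^{1/2}\) & \cite{Kasami}\\
Niho type & \(2\) & \(2\) & any & \(N^{r/2}\) & \cite{Niho,LFG,XLZD}\\
\midrule
Any family of Weil type & any & any & any & \(\le N^{r/d}\) & This paper\\
Any family of Weil type & \(2\) & any & any & \(\le N^{r/2}\) & This paper\\
\bottomrule
\end{tabular}
\end{table}

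Niho-type exponents \(s(q-1)+1\) over \(\F_{q^2}\) show that several variables can be useful. Their correlation sums are sums in two variables over \(\F_q\), and they reduce to root counts on the unit circle. Recently Cui, Luo, Xia and Zhang \cite{CLXZ} used this reduction to determine the cross correlation for \(s=(q+4)/6\), together with the weights of a related constacyclic code of length \(q+1\). Such work starts from a family and computes its correlation. We consider the converse question. Can more variables, other varieties, Galois rings, multiplicative characters or a nonlinear choice of coefficients produce a larger family with the same bound?

The estimates behind Table~\ref{table1} have a common form. The correlation sum is a signed sum of Frobenius roots, no root exceeds the square root of the length, and at most \(r\) roots reach that size. This is the form of the bounds of Weil, of Carlitz and Uchiyama \cite{CU}, of Kumar, Helleseth and Calderbank \cite{KHC}, and of Deligne \cite{Del}. We call such families \emph{of Weil type}; see Definition~\ref{def:weil}.

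In this paper, we show that the answer is negative for all families of Weil type. If the members are indexed by a variety of dimension \(n\) and the sums have \(d\) variables, then
\[
n\le d+r.
\]
Thus each additional Frobenius root allows at most a factor \(q\) in the family size, however long the sequences are. This determines the largest size asymptotically, for polyphase and for binary sequences. For \(d\ge3\), it shows that every family of Weil type is smaller than the Niho-type family by a power of \(N\). We do not settle the problem for arbitrary sequences; Remark~\ref{rem:scope} describes what is left out.

Fouvry, Kowalski and Michel \cite{FKM} bounded the number of trace functions of bounded conductor on a curve by means of spherical codes. Our proof uses the geometry of the parameter space instead. It is modelled on the work of Gaffney and Lazarsfeld \cite{GL,Laz} on branched coverings of projective space, where the rank of a covering drops by one at a time along divisors. The inequality is also an analogue of the syzygy theorem of Evans and Griffith \cite{EG}, as applied by Pareschi and Popa \cite{PP} to irregular complex varieties. We use none of these results, only the standard theory of perverse sheaves \cite{BBD}.

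Section~\ref{sec:prelim} defines the families and collects the tools. Section~\ref{sec:size} proves the bounds on the family size. Section~\ref{sec:codes} treats constacyclic codes and shows that the bounds are attained. Section~\ref{sec:conclusion} summarizes the results, and two proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}

The following notation is used throughout.

\smallskip
\begin{tabular}{@{}c l l@{}}
\textbullet & \(q\), \(Q\) & a power of a prime \(p\), and a power of \(q\)\\
\textbullet & \(\psi\) & the canonical additive character of a finite field\\
\textbullet & \(\ell\) & a prime different from \(p\); we identify \(\Ql\) with \(\mathbb C\)\\
\textbullet & \(X\) & a smooth affine variety over \(\F_q\) of dimension \(d\ge1\)\\
\textbullet & \(A\) & an affine variety over \(\F_q\) of dimension \(n\)\\
\textbullet & \(H^i_c\) & \(\ell\)-adic cohomology with compact support, taken over \(\overline\F_q\)\\
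\textbullet & \(\cH^i\), \(\pH^i\) & ordinary and perverse cohomology sheaves\\
\textbullet & \(\pD\) & complexes with \(\pH^i=0\) for all \(i<0\)\\
\end{tabular}
\smallskip

Both \(X\) and \(A\) are assumed geometrically irreducible. Let \(g\) be a regular function on \(A\times X\) such that \(X_a=\{x:g(a,x)\ne0\}\) is nonempty for every \(a\). Let \(\cL\) be a lisse sheaf of rank one and finite order on \(\{g\ne0\}\). For \(a\in A(\F_Q)\) and \(x\in X(\F_Q)\), let \(v_a(x)\) be the trace of Frobenius on \(\cL\) at \((a,x)\), and put \(v_a(x)=0\) if \(x\notin X_a\). We call \((v_a)\) an \emph{algebraic family}. The main example is
\[
v_a(x)=\psi\bigl(f(a,x)\bigr)\,\chi\bigl(g(a,x)\bigr),
\]
where \(\chi\) is a multiplicative character and \(f\) is regular on \(\{g\neq0\}\). One may also take for \(f\) a Witt vector, which gives the sequences over Galois rings. The family is \emph{binary} if \(\cL^{\otimes2}\) is trivial. It is \emph{linear} if \(A=\mathbb A^n\), \(g=1\) and \(v_a(x)=\psi(a\cdot\phi(x))\) for a morphism \(\phi:X\to\mathbb A^n\).

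By the trace formula, for \(a,b\in A(\F_Q)\),
\[
S(a,b)=\sum_{x\in X(\F_Q)}v_a(x)\overline{v_b(x)}
=\sum_i(-1)^i\Tr\bigl(\mathrm{Frob}\mid H^i_c(X_a\cap X_b,\cL_a\otimes\cL_b^\vee)\bigr).
\]
The eigenvalues of Frobenius on these groups, with multiplicity, are the \emph{roots} of the pair \((a,b)\). A root on \(H^i_c\) has modulus \(Q^{w/2}\) for an integer \(w\le i\), called its weight \cite[3.3.1]{Del}. Put \(h_b=\dim H^d_c(X_b,\Ql)\). This number is \(0\) for an affine space and \(1\) for a torus.

\begin{definition}\label{def:weil}
An algebraic family is of \emph{Weil type with constant \(r\)} if, for every \(Q\) and all distinct \(a,b\in A(\F_Q)\),
\begin{itemize}
\item[\rm(W1)] no root has modulus greater than \(Q^{d/2}\);
\item[\rm(W2)] at most \(r\) roots have modulus \(Q^{d/2}\);
\item[\rm(W3)] there are at most \(r+h_b\) roots in all.
\end{itemize}
\end{definition}

These conditions give
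\begin{equation}\label{eq:weil}
|S(a,b)|\le rQ^{d/2}+h_bQ^{(d-1)/2}.
\end{equation}
For sequences of period \(Q-1\), this is the familiar bound \(r\sqrt Q+1\). If some pair has \(r\) roots of weight \(d\), all on \(H^d_c\), then the constant \(r\) in \eqref{eq:weil} is approached over suitable extension fields, by Dirichlet's approximation theorem.

Suppose that \(X(\F_q)\) is enumerated as \(x_0,\dots,x_{N-1}\), for instance by the powers of a generator of a cyclic group. A family of \(M\) cyclically distinct sequences of least period \(N\) \emph{comes from} \((v_a)\) if every cyclic shift of every member equals \((v_a(x_t))_t\) for some \(a\in A(\F_q)\). Then
\begin{equation}\label{eq:count}
MN\le\#A(\F_q).
\end{equation}

We next recall the facts we need from sheaf theory. A mixed complex \(R\) \emph{has weights \(\le w\)} if the stalks of \(\cH^tR\) at closed points have weights \(\le w+t\) for all \(t\).

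\begin{lemma}[\cite{BBD}]\label{lem:bbd}
The following hold for varieties over a finite field.
\begin{itemize}
\item[\rm(a)] If \(\pi\) is affine, then \(R\pi_!\) preserves \(\pD\). If \(\pi\) is smooth of relative dimension \(d\), then \(\pi^*[d]\) preserves \(\pD\) {\rm(4.1.2, 4.2.4)}.
\item[\rm(b)] If \(R\in\pD\) and \(i\) is the inclusion of a closed subset \(Z\), then \(\cH^t(i^!R)=0\) for \(t<-\dim Z\) {\rm(2.2, 4.0)}.
\item[\rm(c)] Let \(j:U\to Y\) be a smooth dense open subset of an irreducible variety of dimension \(y\), and let \(\cE\) be lisse on \(U\). The perverse sheaf \(\IC(\cE)=j_{!*}(\cE[y])\) has no cohomology below degree \(-y\), and \(\cH^{-y}\IC(\cE)=j_*\cE\). It has no nonzero subobject supported on a proper closed subset {\rm(1.4.25, 2.1.11, 4.3.1)}.
\item[\rm(d)] Let \(b\in Y\) be a closed point, \(j:Y\setminus\{b\}\to Y\), and \(P\) perverse on \(Y\setminus\{b\}\). Then \(j_{!*}P\) and \(Rj_*P\) have the same stalk cohomology at \(b\) in negative degrees {\rm(1.4.23)}.
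\item[\rm(e)] The functors \(R\pi_!\) and \(j_{!*}\) preserve the property of having weights \(\le w\). A mixed complex \(R\) has weights \(\le w\) if and only if each \(\pH^sR\) has weights \(\le w+s\) {\rm(5.1.14, 5.3.2, 5.4.1)}.
\end{itemize}
\end{lemma}

For the next lemma and for Section~\ref{subsec:general}, let \(Y\) be a normal irreducible variety of dimension \(y\) over a finite field. Let \(\pi:\cX\to Y\) be smooth and affine of relative dimension \(d\ge1\), and let \(\cL\) be a lisse sheaf of rank one and finite order on \(\cX\). Put
\begin{equation}\label{eq:setup}
K=R\pi_!\cL,\qquad \cF=\cH^dK.
\end{equation}
The stalks of \(K\) are the groups \(H^i_c\) of the fibres. They vanish for \(i<d\), by Lemma~\ref{lem:bbd}(a) applied to each fibre.

\begin{lemma}\label{lem:tensor}
For every perverse sheaf \(P\) on \(Y\), we have \(P\otimes K[d]\in\pD\). Moreover, let \(j\) and \(\cE\) be as in Lemma~\ref{lem:bbd}{\rm(c)}, put \(\mathcal M=j_*\cE\otimes\cF\), and let \(u:Y\setminus Z\to Y\) be the complement of a closed subset. Then \(\mathcal M\to u_*u^*\mathcal M\) is injective if \(\dim Z\le y-1\), and bijective if \(\dim Z\le y-2\).
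\end{lemma}

\begin{proof}
The projection formula gives \(P\otimes K[d]=R\pi_!(\pi^*P[d]\otimes\cL)\), so the first assertion follows from Lemma~\ref{lem:bbd}(a). Now take \(R=\IC(\cE)\otimes K[d]\). Its lowest cohomology sheaf is \(\cH^{-y}R=\mathcal M\). With \(i:Z\to Y\), the triangle \(i_*i^!R\to R\to Ru_*u^*R\) gives an exact sequence
\[
i_*\cH^{-y}(i^!R)\to\mathcal M\to u_*u^*\mathcal M\to i_*\cH^{-y+1}(i^!R).
\]
Lemma~\ref{lem:bbd}(b) completes the proof.
\end{proof}

The last lemma of this section carries a bound on weights across a single point.

\begin{lemma}\label{lem:weights}
Let \(R\in\pD\) be a mixed complex on \(Y\), and let \(b\) be a closed point. If \(R\) has weights \(\le w\) on \(Y\setminus\{b\}\), then \((\cH^tR)_b\) has weights \(\le w+t\) for every \(t<0\).
\end{lemma}

\begin{proof}
Let \(j:Y\setminus\{b\}\to Y\) and \(t<0\). By Lemma~\ref{lem:bbd}(b), \((\cH^tR)_b\) injects into \((\cH^tRj_*j^*R)_b\). The complex \(j^*R\) is a successive extension of complexes \(P_s[-s]\) with \(s\ge0\), where \(P_s\) is perverse of weights \(\le w+s\). Since \(t-s<0\), Lemma~\ref{lem:bbd}(d) gives
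\[
(\cH^{t}Rj_*P_s[-s])_b=(\cH^{t-s}j_{!*}P_s)_b.
\]
By Lemma~\ref{lem:bbd}(e), this space has weights \(\le(w+s)+(t-s)=w+t\).
\end{proof}

\section{Size of sequence families}\label{sec:size}

We first prove the general bound. We then treat binary families, and finally families for which (W3) fails.

\subsection{The general bound}\label{subsec:general}

We keep the setting \eqref{eq:setup}. Fix a closed point \(b\in Y\). Let \(\rho\) be the generic rank of \(\cF\), and let \(\rho_b=\dim\cF_b\). We first show that the rank of \(\cF\) can only drop along divisors.

\begin{lemma}\label{lem:drop}
Every stalk of \(\cF\) has dimension at most \(\rho\). The set \(Z\) where the dimension is less than \(\rho\) is closed, and \(\cF\) is lisse outside \(Z\). If \(b\in Z\), then \(b\) lies on a component of \(Z\) of dimension \(y-1\).
\end{lemma}

\begin{proof}
Let \(j:U\to Y\) be a smooth dense open subset on which \(\cF\) is lisse. Since \(Y\) is normal, \(j_*\Ql=\Ql\). Lemma~\ref{lem:tensor} with \(\cE=\Ql\) shows that \(\cF\to j_*j^*\cF\) is injective. By normality again, each stalk of \(j_*j^*\cF\) is the space of invariants of a local monodromy group in the generic stalk \(\cF_\eta\). Hence each stalk of \(\cF\) injects into \(\cF_\eta\), and all specialization maps of \(\cF\) are injective. It follows that the constructible set \(Z\) is closed. Outside \(Z\) the specialization maps are bijective, so \(\cF\) is lisse there.

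Suppose that \(b\in Z\) lies on no component of dimension \(y-1\). After shrinking \(Y\), we may assume \(\dim Z\le y-2\). Apply Lemma~\ref{lem:tensor} with \(\cE=(j^*\cF)^\vee\). On \(Y\setminus Z\) we have \(\mathcal M=\cF^\vee\otimes\cF\), so the identity of \(\cF\) is a section of \(\mathcal M\) there. This section extends to \(Y\). Its germ at \(b\) lies in \((j_*\cE)_b\otimes\cF_b\) and maps to the identity of \(\cF_\eta\). Thus \(\cF_b\to\cF_\eta\) is surjective, contrary to \(b\in Z\).
\end{proof}

We now impose two conditions. The first will express the correlation of a sequence with itself, and the second will follow from (W1).
\begin{itemize}
\item[(A)] The stalk \((\cH^{2d}K)_b\) has an eigenvalue of weight \(2d\).
\item[(B)] At every closed point \(a\ne b\), the stalk \((\cH^iK)_a\) has weights \(\le i-1\) for all \(i>d\).
\end{itemize}

\begin{lemma}\label{lem:lisse}
If {\rm(A)} and {\rm(B)} hold and \(\cF\) is lisse on \(Y\), then \(y\le d\).
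\end{lemma}

\begin{proof}
Put \(P=\IC(\Ql)\). Tensoring the triangle \(\cF[-d]\to K\to\tau_{>d}K\) with \(P[d]\) gives a triangle
\[
P\otimes\cF\to P\otimes K[d]\to R,\qquad R=P\otimes(\tau_{>d}K)[d].
\]
Since \(\cF\) is lisse, the first term is the perverse sheaf \(\IC(\cF)\). The second term lies in \(\pD\) by Lemma~\ref{lem:tensor}. Hence \(\pH^sR=0\) for \(s<-1\), and \(\pH^{-1}R\) is a subobject of \(\IC(\cF)\). On a smooth dense open subset, \(R\) has lisse cohomology sheaves, all in degrees greater than \(-y\). So \(\pH^{-1}R\) vanishes there, and Lemma~\ref{lem:bbd}(c) shows that it is zero. Therefore \(R\in\pD\).

The complex \(P\) has weights \(\le y\). By (B), \(\tau_{>d}K\) has weights \(\le-1\) away from \(b\). Thus \(R\) has weights \(\le y+d-1\) away from \(b\). On the other hand, \((\cH^{d-y}R)_b\) contains
\[
(\cH^{-y}P)_b\otimes(\cH^{2d}K)_b=(\cH^{2d}K)_b,
\]
which has an eigenvalue of weight \(2d\). If \(y>d\), then Lemma~\ref{lem:weights} bounds this weight by \((y+d-1)+(d-y)=2d-1\), a contradiction.
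\end{proof}

\begin{proposition}\label{prop:main}
If {\rm(A)} and {\rm(B)} hold, then \(y\le d+\rho-\rho_b\).
\end{proposition}

\begin{proof}
We use induction on \(y\). The case \(y=0\) is clear. If \(\rho_b=\rho\), then \(\cF\) is lisse near \(b\) by Lemma~\ref{lem:drop}, and Lemma~\ref{lem:lisse} applies after shrinking \(Y\).

If \(\rho_b<\rho\), Lemma~\ref{lem:drop} gives an irreducible divisor through \(b\) on which \(\cF\) has generic rank at most \(\rho-1\). Let \(Y'\) be its normalization. Choose a point \(b'\in Y'\) above \(b\) and delete the other points above \(b\). Pull \(\cX\) and \(\cL\) back to \(Y'\). Since \(R\pi_!\) commutes with base change, conditions (A) and (B) hold for \((Y',b')\), and the stalk of \(\cF\) at \(b'\) has dimension \(\rho_b\). By induction, \(y-1\le d+(\rho-1)-\rho_b\).
\end{proof}

We can now prove the main result. It allows a set of exceptional pairs with large correlation.

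\begin{theorem}\label{thm:main}
An algebraic family of Weil type with constant \(r\) satisfies
\[
n\le d+r.
\]
More generally, suppose that for one point \(b\), conditions {\rm(W1)} and {\rm(W3)} hold for all \(a\) outside a closed subset \(E\ni b\) of dimension \(\delta\). Then \(n\le d+r+\delta\).
\end{theorem}

\begin{proof}
The first statement is the case \(E=\{b\}\) of the second. Extend the ground field so that \(b\) and \(E\) are defined over it. Choose \(\delta\) regular functions on \(A\) that vanish at \(b\) and have only finitely many common zeros on \(E\). A component through \(b\) of their common zero set has dimension at least \(n-\delta\). Let \(Y\) be its normalization. Keep one point above \(b\), still denoted by \(b\), and delete all other points above \(E\). We may assume that \(\dim Y>0\).

Let \(\cX\subset Y\times X\) be defined by \(g(a,x)g(b,x)\ne0\), and give it the sheaf \(\cL\otimes\cL_b^\vee\). The projection to \(Y\) is smooth and affine of relative dimension \(d\). The fibre over \(b\) is \(X_b\) with the constant sheaf. Hence (A) holds and \(\rho_b=h_b\). Condition (W1) gives (B), and (W3) gives \(\rho\le r+h_b\). Proposition~\ref{prop:main} yields \(n-\delta\le\dim Y\le d+r\).
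\end{proof}

In statements with \(o(1)\), we let \(q\to\infty\) while \(r\) is fixed and \(A\) and \(X\) are defined by a bounded number of equations of bounded degree in a bounded number of variables. The varieties and the characteristic may vary with \(q\). By the Lang--Weil estimate \cite{LW}, \(N=(1+o(1))q^d\) and \(\#A(\F_q)=(1+o(1))q^n\). Together with \eqref{eq:count}, this gives the following bound.

\begin{corollary}\label{cor:size}
If \(M\) sequences of period \(N\) come from a family of Weil type with constant \(r\) in \(d\) variables, then
\[
M\le(1+o(1))\,q^r=(1+o(1))\,N^{r/d}.
\]
\end{corollary}

\subsection{Binary families}\label{subsec:binary}

In one variable, the functional equation halves the bound for binary families.

\begin{lemma}\label{lem:curve}
A binary family with \(d=1\) that satisfies {\rm(W1)} and {\rm(W2)} has \(n\le\lfloor r/2\rfloor+1\).
\end{lemma}

\begin{proof}
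See Appendix A.
\end{proof}

\begin{theorem}\label{thm:binary}
If \(M\) sequences of period \(N\) come from a binary family of Weil type with constant \(r\), then
\[
M\le(1+o(1))\,N^{r/2}.
\]
The exponent \(r/2\) can be reached only if \(d=2\), or if \(d=1\) and \(r\) is even.
\end{theorem}

\begin{proof}
For \(d=1\), use Lemma~\ref{lem:curve} and \eqref{eq:count}. For \(d\ge2\), use Corollary~\ref{cor:size}.
\end{proof}

\subsection{Families with many small roots}\label{subsec:small}

Roots of weight less than \(d\) do not affect the leading constant in \eqref{eq:weil}. One might therefore try to gain parameters by giving up (W3). The next theorem shows that this cannot beat the exponent \(r\) when the family is linear or \(d\) is odd. Its proof uses exterior powers, in the spirit of Weissauer's work on convolution powers \cite{Wei}.

\begin{theorem}\label{thm:small}
Suppose that {\rm(W1)} and {\rm(W2)} hold, and that either \(d\) is odd or the family is linear. Then \(n\le(r+1)d\). Consequently, \(M\le(1+o(1))N^r\).
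\end{theorem}

\begin{proof}
Put \(k=r+1\) and suppose that \(n>kd\). Fix a smooth point \(b\) of \(A\), with \(b=0\) in the linear case. Let \(Y\) be the smooth locus of \(A\), and form \(K\) as in the proof of Theorem~\ref{thm:main}. By the K\"unneth formula, \(K^{\otimes k}\) is the complex \eqref{eq:setup} for the \(k\)-fold fibre power of \(\cX\). The symmetric group \(S_k\) acts on it. Let \(K'\) be the summand on which \(S_k\) acts trivially if \(d\) is odd, and by the sign character if \(d\) is even.

Let \(a\ne b\). By (W1), the only classes in the stalk \(K_a\) whose weight equals their degree lie in \(H^d_c\). By (W2), the weight \(d\) part of \(H^d_c\) has dimension at most \(r\). The part of \(K'_a\) whose weight equals its degree is the \(k\)-th exterior power of this space, so it is zero. Thus \(K'\) has weights \(\le-1\) away from \(b\).

Suppose that \(d\) is odd. By Lemma~\ref{lem:tensor}, \(R=K'[n+kd]\) lies in \(\pD\). It has weights \(\le n+kd-1\) away from \(b\). Its stalk at \(b\) in degree \(kd-n<0\) is \(H^{2d}_c(X_b,\Ql)^{\otimes k}\), which has weight \(2kd\). Lemma~\ref{lem:weights} bounds this weight by \(2kd-1\), a contradiction.

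Suppose now that \(d\) is even and the family is linear. Define \(\sigma:X^k\to\mathbb A^n\) by \(\sigma(x_1,\dots,x_k)=\sum\phi(x_i)\). The number of roots of a pair is bounded, because \(K\) is constructible. By orthogonality and (W1), the number of solutions of \(\sigma(\mathbf x)=\sigma(\mathbf x')\) over \(\F_Q\) is
\[
Q^{-n}\sum_{a\in\F_Q^n}|S(a,0)|^{2k}=O(Q^{2kd-n}+Q^{kd})=O(Q^{kd}).
\]
Hence \(\sigma\) is generically finite. After extending the ground field, choose a rational point \(z\) whose fibre \(\sigma^{-1}(z)\) is finite, nonempty, and consists of tuples of distinct points. The group \(S_k\) acts freely on this fibre, so the sign character occurs in \(H^0(\sigma^{-1}(z),\Ql)\). Let \(\cL_z\) be the sheaf of the function \(\psi(-a\cdot z)\). Integrating first over \(a\) gives an \(S_k\)-equivariant isomorphism
\[
H^{2n}_c(\mathbb A^n,K^{\otimes k}\otimes\cL_z)\cong H^0(\sigma^{-1}(z),\Ql)(-n).
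\]
Thus \(H^{2n}_c(\mathbb A^n,K'\otimes\cL_z)\) has an eigenvalue of weight \(2n\). But \(K'_0\) lies in degrees at most \(2kd<2n\), so this group is a quotient of \(H^{2n}_c(\mathbb A^n\setminus\{0\},K'\otimes\cL_z)\). The latter has weights \(\le2n-1\), a contradiction.
\end{proof}

\begin{remark}\label{rem:scope}
The constant \(r\) counts roots, and our hypotheses concern all extension fields. Over particular fields, the roots may partly cancel and give a smaller correlation. Gold sequences are an example: they have \(r=2\), but \(C_{\max}\approx\sqrt{2N}\) in odd degree. Our bounds are in terms of \(r\) and do not measure such savings. Gray images of quaternary families are not binary in our sense; the results apply to the underlying quaternary families. We prove nothing about families without an algebraic description, nor about nonlinear families with \(d\) even and an unrestricted number of small roots.
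\end{remark}

\section{Exponential Sums and Related Constacyclic Codes}\label{sec:codes}

We apply Theorem~\ref{thm:main} to constacyclic codes, and then show that Corollary~\ref{cor:size} and Theorem~\ref{thm:binary} are sharp.

\subsection{A Singleton-type bound}

Let \(X\) be the torus with \(X(\F_q)=\F_{q^d}^*\). Its regular functions are Laurent polynomials in the conjugates \(x,x^q,\dots,x^{q^{d-1}}\), regarded as independent variables. Let \(V\) be a finite-dimensional \(\F_q\)-space of regular functions on \(X\), all homogeneous of the same degree \(\epsilon\), where \(\gcd(\epsilon,q-1)=1\). Assume that \(V\) is invariant under multiplication of the variable by a primitive element \(\gamma\) of \(\F_{q^d}\). Put \(L=(q^d-1)/(q-1)\) and \(\lambda=\gamma^{\epsilon L}\). Then
\[
\mathcal C_V=\bigl\{\mathbf c(f)=\bigl(f(\gamma^{-i})\bigr)_{i=0}^{L-1}:f\in V\bigr\}
\]
is a \(\lambda\)-constacyclic code over \(\F_q\), since \(\lambda f(\gamma^{1-L})=f(\gamma)\). Summing over the lines \(\F_q^*x\) gives
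\begin{equation}\label{eq:weight}
\operatorname{wt}\bigl(\mathbf c(f)\bigr)=\frac{q^d-1-S(f)}{q},\qquad S(f)=\sum_{x\in\F_{q^d}^*}\psi(f(x)).
\end{equation}

\begin{corollary}\label{cor:code}
If the family \((\psi\circ f)_{f\in V}\) is of Weil type with constant \(r\), then every nonzero weight of \(\mathcal C_V\) is within \(rq^{d/2-1}+2q^{(d-3)/2}\) of \(q^{d-1}\), and
\[
\dim\mathcal C_V\le d+r.
\]
\end{corollary}

\begin{proof}
The weights follow from \eqref{eq:weil} and \eqref{eq:weight}, since \(h_b=1\). The dimension is at most \(\dim V\), so Theorem~\ref{thm:main} applies.
\end{proof}

For \(d=2\), the dimension \(r+2\) is that of an MDS code of length \(q+1\) and minimum distance \(q-r\). For \(d\ge3\), the Singleton bound for these weights allows a dimension of order \(q^{d-2}\), whereas Corollary~\ref{cor:code} does not depend on \(q\).

\subsection{Families attaining the bounds}

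The constructions below are known \cite{Sid,Niho,LFG,XLZD}. We recall them to show that they are extremal.

Let \(q=2^m\) and \(1\le r<q\), and take \(d=2\). Choose \(\epsilon\in\{1,2\}\) with \(\epsilon\equiv r+1\pmod2\). The set \(I=\{s\in\mathbb Z:|2s-\epsilon|\le r+1\}\) consists of \(r+2\) consecutive integers. Let \(V\) consist of the functions
\begin{equation}\label{eq:niho}
f_a(x)=\sum_{s\in I}a_sx^{\epsilon-s}\bar x^{\,s}=\sum_{s\in I}a_sx^{s(q-1)+\epsilon},\qquad a_s\in\F_{q^2},\quad a_{\epsilon-s}=a_s^q,
\end{equation}
where \(\bar x=x^q\). They take values in \(\F_q\), and \(\dim V=r+2\).

\begin{lemma}\label{lem:niho}
The family \((\psi\circ f)_{f\in V}\) is binary and of Weil type with constant \(r\).
\end{lemma}

\begin{proof}
See Appendix B.
\end{proof}

We have \(f_a(x)=x^\epsilon g_a(x^{q-1})\) with \(g_a(z)=\sum a_sz^s\). For \(a\ne0\), the Laurent polynomial \(g_a\) has at most \(r+1\) nonzero roots. So \(\mathcal C_V\) is a \([q+1,r+2,q-r]_q\) MDS code, and \eqref{eq:weight} gives
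\[
S(f_a)\in\{-1+iq:-1\le i\le r\}.
\]

\begin{theorem}\label{thm:sharp}
Fix \(r\ge1\). Among the sequence families that come from families of Weil type with constant \(r\), the largest size is \((1+o(1))N^r\). Among binary ones it is \((1+o(1))N^{r/2}\). These values are attained for \(N=q-1\) with \(p>r+1\), and for \(N=4^m-1\), respectively.
\end{theorem}

\begin{proof}
The upper bounds are Corollary~\ref{cor:size} and Theorem~\ref{thm:binary}.

For \(p>r+1\), take \(X=\Gm\) and \(v_a(x)=\psi(a_1x+\dots+a_{r+1}x^{r+1})\). If \(a\ne b\) and the difference of the two polynomials has degree \(D\), then the pair has \(D-1\) roots of weight \(1\) and one root of weight \(0\), by Weil's theorem. So the family is of Weil type with constant \(r\). The choices with \(a_1=1\) give \(q^r\) cyclically distinct sequences of least period \(q-1\).

For the binary case, use \eqref{eq:niho} and Lemma~\ref{lem:niho}. Distinct \(a\) give distinct sequences, since \(|S(f_a)|<q^2-1\) for \(a\ne0\). A cyclic shift by \(\tau\) multiplies \(a_0\) by \(\gamma^{\epsilon\tau}\), and \(\gamma^\epsilon\) is primitive. So the choices with \(a_0=1\) give \(q^r\) cyclically distinct sequences of least period \(N=q^2-1\).
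\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have studied how many sequences can be obtained from exponential sums with a correlation bound of Weil type with constant \(r\). The results are as follows.
\begin{itemize}
\item A family in \(d\) variables has at most \(d+r\) parameters, and hence at most \((1+o(1))N^{r/d}\) sequences (Theorem~\ref{thm:main} and Corollary~\ref{cor:size}).
\item The largest size is \((1+o(1))N^r\) for polyphase sequences and \((1+o(1))N^{r/2}\) for binary sequences. Niho-type sequences attain the binary value for every \(r\) (Theorems~\ref{thm:binary} and~\ref{thm:sharp}).
\item For linear families, and for all families in an odd number of variables, the bound \((1+o(1))N^r\) holds with any number of small roots (Theorem~\ref{thm:small}).
\item The related constacyclic codes have dimension at most \(d+r\) (Corollary~\ref{cor:code}).
\end{itemize}
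Whether arbitrary sequence families can have an exponent superlinear in \(r\) remains open.

\section*{Appendix A: Proof of Lemma~\ref{lem:curve}}

We may assume \(n\ge1\). Let \(C\) be the smooth completion of the curve \(X\). We let \(Q\to\infty\) through powers of \(q\), with the family fixed, and put \(\nu=\#A(\F_Q)=(1+o(1))Q^n\).

\smallskip
\noindent\textbf{Step 1: Pass to divisors.} For \(a\in A(\F_Q)\), extend \(v_a\) to the closed points of \(X\) over \(\F_Q\) by the trace of Frobenius, with value \(0\) outside \(X_a\). Then extend it multiplicatively to effective divisors. Put
\[
G_j(a,b)=\sum_{\deg D=j}v_a(D)v_b(D),\qquad G_{-1}=0.
\]
For fixed \(j\), the real symmetric matrix \(G_j\) has rank \(O(Q^j)\), because this bounds the number of divisors \(D\). The number of geometric points of \(C\setminus X_a\) is bounded independently of \(a\). Hence \(G_j(a,a)=(1+o(1))Q^j\) for \(j\ge0\), uniformly in \(a\).

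\smallskip
\noindent\textbf{Step 2: Use the functional equation.} Let \(a\ne b\). By (W1), \(H^2_c\) vanishes, so the quadratic character \(\cL_a\otimes\cL_b\) is geometrically nontrivial. It defines a geometrically connected double cover of \(C\). We have
\[
\sum_{j\ge0}G_j(a,b)T^j=P_{ab}(T)E_{ab}(T).
\]
Here \(P_{ab}=\sum p_jT^j\) is the quotient of the zeta functions of the cover and of \(C\). It has even degree \(2t_{ab}\), and its reciprocal roots have modulus \(Q^{1/2}\). Thus \(2t_{ab}\le r\) by (W2). The factor \(E_{ab}\) is a product of omitted Euler factors; it has bounded degree and roots of modulus \(1\). It follows that
\[
p_j=O(Q^{j/2}),\qquad G_j(a,b)=p_j+O(Q^{(j-1)/2}).
\]
The functional equation of \(P_{ab}\) gives \(p_{t+1}=Qp_{t-1}\) for \(t=t_{ab}\).

On a dense open subset of \(A\times A\), the groups \(H^1_c\) form a lisse mixed sheaf, which has a weight filtration by lisse subsheaves \cite[3.4.9]{Del}. So \(t_{ab}\) equals a constant \(t\le r/2\) for all but \(O(\nu^2/Q)\) pairs.

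\smallskip
\noindent\textbf{Step 3: Compare rank and trace.} We argue as in the proof of Welch's bound \cite{Welch}. Put \(B=G_{t+1}-QG_{t-1}\). Its rank is \(O(Q^{t+1})\), and its diagonal entries are \((1+o(1))Q^{t+1}\). By Step 2, its other entries are \(O(Q^{t/2})\), except for \(O(\nu^2/Q)\) entries that are \(O(Q^{(t+1)/2})\). Therefore
\[
\Tr(B^2)=O(\nu Q^{2t+2}+\nu^2Q^t).
\]
The inequality \((\Tr B)^2\le\operatorname{rank}(B)\Tr(B^2)\) gives
\[
\nu^2Q^{2t+2}=O(\nu Q^{3t+3}+\nu^2Q^{2t+1}).
\]
Hence \(\nu=O(Q^{t+1})\), and \(n\le t+1\le\lfloor r/2\rfloor+1\). \hfill\(\square\)

\section*{Appendix B: Proof of Lemma~\ref{lem:niho}}

The family is binary because \(p=2\). Weights and dimensions can be computed after a finite extension of the ground field. So we may identify \(X\) with \(\Gm^2\), with coordinates \(x\) and \(z=\bar x/x\). For \(a\ne b\), we have \(f_a-f_b=x^\epsilon g(z)\) with a nonzero Laurent polynomial \(g\). Its set \(Z\) of nonzero roots has at most \(r+1\) elements. Squaring \(x\) is a universal homeomorphism, so we may assume \(\epsilon=1\). Write \(H^i\) for the groups \(H^i_c\) of the pair \((a,b)\).

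\smallskip
\noindent\textbf{Step 1: Sum over \(x\).} Let \(\Phi\) be the complex on the \(u\)-line obtained by integrating the sheaf of \(\psi(xu)\) over \(x\in\Gm\). Integrating over \(x\in\mathbb A^1\) gives \(\delta_0(-1)[-2]\), where \(\delta_0\) is the skyscraper sheaf at \(0\). The point \(x=0\) contributes the constant sheaf. So there is a triangle
\[
\Phi\to\delta_0(-1)[-2]\to\Ql.
\]
Integrating first over \(u\) shows that \(R\Gamma_c(\mathbb A^1,\Phi)=0\). Hence the second arrow is nonzero. Such arrows form a one-dimensional space, so it is a nonzero multiple of the cycle class of the point \(0\).

\smallskip
\noindent\textbf{Step 2: Sum over \(z\).} Pulling back by \(g\) and taking cohomology gives the exact sequence
\[
0\to H^1_c(\Gm,\Ql)\to H^2\to\Ql(-1)^Z\to H^2_c(\Gm,\Ql)\to H^3\to0,
\]
and all other \(H^i\) vanish. The map from \(\Ql(-1)^Z\) is given by the cycle class of the divisor of \(g\). On the coordinate of a root it is a nonzero multiple of the multiplicity of that root. It is therefore surjective when \(Z\ne\emptyset\).

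The groups \(H^1_c(\Gm,\Ql)\) and \(H^2_c(\Gm,\Ql)\) are one-dimensional, of weights \(0\) and \(2\). So the pair has one root of weight \(0\). It has \(\#Z-1\le r\) roots of weight \(2\) if \(Z\ne\emptyset\), and one root of weight \(2\) if \(Z=\emptyset\). Since \(d=2\), \(h_b=1\) and \(r\ge1\), conditions (W1)--(W3) hold. \hfill\(\square\)

\end{document}
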